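\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\pf}{\partial_\varphi}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE \bf A Variational Proof of the Eigenvalue\\[2mm] Asymptotics in a Twisted Waveguide}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Dirichlet Laplacian in a tube whose cross-section $\omega$ rotates at the rate $\beta-\eps(x_3)$, where $\beta>0$ is constant and $\eps(x_3)\sim L|x_3|^{-\alpha}$ at infinity. Briet, Kova\v r\'{\i}k, Raikov and Soccorsi determined how the eigenvalues of this operator accumulate at the bottom of the essential spectrum. We give a short proof of their theorem. It compares the quadratic form of the waveguide with that of a one-dimensional Schr\"odinger operator by means of two explicit linear maps, and uses neither the Birman--Schwinger principle nor estimates of singular values. No smoothness of $\eps$ or of $\pd\omega$ is needed.
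\end{abstract}

\section{Introduction}

This paper concerns the bound states of a quantum particle in a twisted tube, obtained by moving a bounded planar domain $\omega$ along the $x_3$-axis while rotating it through an angle $\theta(x_3)$.

For a cross-section without rotational symmetry, a local twist of a straight tube is repulsive \cite{EKK}. A constant twist $\dot\theta=\beta$ raises the bottom of the spectrum to a new value $\E$, and slowing this twist down locally produces an eigenvalue below $\E$, see \cite{ExK}. Briet, Kova\v r\'{\i}k, Raikov and Soccorsi \cite[Theorem 4.4]{BKRS} treated $\dot\theta=\beta-\eps$ with $\eps$ of power-like decay. They showed that the number of eigenvalues below $\E-\lambda$ behaves as $\lambda\downarrow0$ like the number of eigenvalues below $-\lambda$ of
\begin{equation}\label{eff}
-\mu\frac{d^2}{dx^2}-2\beta\kappa\,\eps(x),
\end{equation}
where the constants $\mu$ and $\kappa$ depend on $\omega$ and $\beta$. Raikov \cite{R} extended this to periodic $\beta$ and to the edges of spectral gaps. For speeding up the twist, for weak perturbations, and for soft waveguides, see \cite{BHK}, \cite{BMPP}, and \cite{ES}, respectively.

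The proof in \cite{BKRS} projects onto the bottom of the first spectral band and applies the Birman--Schwinger principle. This leaves seven integral operators, which are estimated with the help of the Weyl and Ky Fan inequalities, interpolation in Schatten classes, and the analyticity of the fiber eigenfunctions with values in $H^2(\omega)$. The paper \cite{R} also rests on a projection to the spectral edge and the Birman--Schwinger principle.

In the present paper we obtain the theorem of \cite{BKRS} from the mini-max principle. We first write $\mu$ as the infimum of a functional on $\omega$ (Section \ref{s3}). This yields a map from functions on the tube to functions on the line, and a map in the opposite direction, which relate the two kinetic energies with the correct constant $\mu$. A single application of the Cauchy--Schwarz inequality then shows that the change of twist acts as the potential in \eqref{eff} (Lemma \ref{pert}). The two maps give the upper and the lower bound on the number of eigenvalues (Proposition \ref{comp}). The only eigenfunction which enters this comparison is the ground state on the cross-section. The method is confined to the bottom of the spectrum, and does not reach the inner gaps studied in \cite{R}.

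Several ingredients are borrowed. The ground state representation was applied to effective masses in \cite{KS87}, to twisted tubes in \cite{ExK,BKRS,BHK}, and to the comparison of eigenvalues in \cite{FSW}. Our formula for $\mu$ is a version of the cell problem of homogenization theory, and our trial functions imitate the harmonic coordinates of that theory; see \cite{JKO}, and \cite{BSu} for the link with spectral thresholds. The one-dimensional asymptotics are classical \cite{RS4,KS88}. We prove all the statements of this kind that we use, and no result of \cite{BKRS} or \cite{R} enters the argument.

\section{The Operator and Its Fibers}

\subsection{Arbitrary twisting}

Let $\omega\subset\re^2$ be open, bounded and connected, and let $\Omega:=\omega\times\re$. Points of $\Omega$ are written as $(x_t,x_3)$ with $x_t=(x_1,x_2)$. Set
$$
\nabla_t:=(\pd_1,\pd_2),\qquad \pf:=x_1\pd_2-x_2\pd_1,\qquad \rho:=\sup_{x_t\in\omega}|x_t|,
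$$
so that $|\pf f|\le\rho|\nabla_tf|$ pointwise. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\omega)$, $L^2(\Omega)$ or $L^2(\re)$, according to the context. For real $\tau\in L^\infty(\re)$ put
$$
\Q_\tau[f]:=\int_\Omega\left(|\nabla_tf|^2+|\tau(x_3)\pf f+\pd_3f|^2\right),\qquad f\in H^1_0(\Omega).
$$
This form is equivalent to $\|\nabla f\|^2$, hence closed, and defines a self-adjoint operator $H_\tau$ in $L^2(\Omega)$. When $\tau=\dot\theta$ with $\theta\in C^1(\re)$, it is the form of the Dirichlet Laplacian in the twisted tube, written in rotating coordinates.

For a self-adjoint operator $T$ bounded from below, let $N(T;t)$ be the rank of its spectral projection onto $(-\infty,t)$. By the mini-max principle, $N(T;t)$ is the maximal dimension of a subspace of the form domain on which the form of $T-t$ is negative definite. In particular, $N(T;t)\le k$ if this form is non-negative on a subspace defined by $k$ linear conditions.

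\subsection{Constant twisting}

From now on $\beta>0$ is fixed. For $p\in\re$ the form
$$
q_p[v]:=\|\nabla_tv\|^2+\|\beta\pf v+ipv\|^2,\qquad v\in H^1_0(\omega),
$$
defines an operator in $L^2(\omega)$ with discrete spectrum $E_1(p)\le E_2(p)\le\dots$. For $p=0$ this operator is uniformly elliptic with real smooth coefficients. Its lowest eigenvalue is therefore simple, and has a normalized eigenfunction $\psi\in C^\infty(\omega)$ which is positive in $\omega$, see \cite[Theorem 8.38, Corollary 8.11]{GT}. We set
$$
\E:=E_1(0),\qquad \kappa:=\|\pf\psi\|^2,\qquad t_p[v]:=q_p[v]-\E\|v\|^2 .
$$
As a simple eigenvalue of an analytic family, $E_1(p)$ is analytic near $p=0$, see \cite[Chapter VII]{K}. This fact serves only to give a meaning to $E_1''(0)$.

Let $\hat f(\cdot,p):=(2\pi)^{-1/2}\int_\re e^{-ipx_3}f(\cdot,x_3)\,dx_3$. Then $f\in H^1_0(\Omega)$ if and only if $\hat f\in L^2(\re;H^1_0(\omega))$ and $p\hat f\in L^2(\re;L^2(\omega))$. For such $f$, Plancherel's theorem gives
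\begin{equation}\label{planch}
t[f]:=\Q_\beta[f]-\E\|f\|^2=\int_\re t_p[\hat f(\cdot,p)]\,dp .
\end{equation}

\section{A Variational Formula for the Effective Mass}\label{s3}

For real-valued $\chi\in C_0^\infty(\omega)$ define
\begin{equation}\label{mu}
M(\chi):=\int_\omega\psi^2\left(|\nabla_t\chi|^2+(1+\beta\pf\chi)^2\right),\qquad \mu:=\inf_\chi M(\chi).
\end{equation}
Since $1\le|1+\beta\pf\chi|+\beta\rho|\nabla_t\chi|$, the Cauchy--Schwarz inequality gives $\mu\ge(1+\beta^2\rho^2)^{-1}>0$.

\begin{theorem}\label{mass}
The forms $t_p$ are non-negative, and
\begin{equation}\label{trial}
t_p[e^{ip\chi}\psi]=M(\chi)\,p^2
\end{equation}
for every $p\in\re$ and every real $\chi\in C_0^\infty(\omega)$. Moreover, there is a constant $C_0=C_0(\omega,\beta)$ such that for all $p\in\re$ and $v\in H^1_0(\omega)$, with $a:=\langle v,\psi\rangle$, we have
\begin{align}
|p|\,\|v\|+\|v-a\psi\|_{H^1(\omega)}&\le C_0\,t_p[v]^{1/2},\label{coerc}\\
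\sqrt\mu\,|p|\,|a|&\le(1+C_0|p|)\,t_p[v]^{1/2}.\label{sharp}
\end{align}
\end{theorem}

The theorem follows from the ground state representation, which we recall first (cf.\ \cite{ExK} and \cite[Lemma 3.2]{BKRS}).

\begin{lemma}\label{gsr}
If $u\in C^\infty(\omega)$ is bounded and has bounded gradient, then
\begin{equation}\label{gs}
t_p[\psi u]=\|\psi\nabla_tu\|^2+\|\psi(\beta\pf u+ipu)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi$ is real, we have pointwise
\begin{align*}
|\nabla_t(\psi u)|^2&=\psi^2|\nabla_tu|^2+\nabla_t\psi\cdot\nabla_t(\psi|u|^2),\\
|\beta\pf(\psi u)+ip\psi u|^2&=\psi^2|\beta\pf u+ipu|^2+\beta^2\pf\psi\;\pf(\psi|u|^2).
\end{align*}
Add and integrate. By the eigenvalue equation for $\psi$, tested against $\psi|u|^2\in H^1_0(\omega)$, the last terms contribute $\E\|\psi u\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Taking $u=e^{ip\chi}$ in \eqref{gs}, we get \eqref{trial}. For the other claims we may assume by density that $v\in C_0^\infty(\omega)$. Then $v=\psi u$ with $u\in C_0^\infty(\omega)$, and \eqref{gs} shows that $t_p[v]\ge0$. It also gives
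$$
|p|\,\|v\|\le\|\psi(\beta\pf u+ipu)\|+\beta\rho\|\psi\nabla_tu\|\le(1+\beta\rho)\,t_p[v]^{1/2}.
$$
The function $w:=v-a\psi$ is orthogonal to $\psi$, and $t_0[w]=t_0[v]$. Using \eqref{gs} at $0$ and at $p$, we find
$$
(E_2(0)-\E)\|w\|^2\le t_0[w]\le(1+\beta^2\rho^2)\|\psi\nabla_tu\|^2\le(1+\beta^2\rho^2)\,t_p[v].
$$
Together with $\|\nabla_tw\|^2\le t_0[w]+\E\|w\|^2$, these bounds prove \eqref{coerc}.

In \eqref{sharp} we may suppose that $pa\neq0$. Insert $\chi=\Ree\big(u/(ipa)\big)$ in \eqref{mu}. This gives
$$
\sqrt\mu\,|pa|\le\left(\|\psi\nabla_tu\|^2+\|\psi(\beta\pf u+ipa)\|^2\right)^{1/2}.
$$
Now $\psi(\beta\pf u+ipa)=\psi(\beta\pf u+ipu)-ipw$. By the triangle inequality and \eqref{gs}, the right-hand side is at most $t_p[v]^{1/2}+|p|\,\|w\|$, and \eqref{coerc} completes the proof.
\end{proof}

\begin{corollary}\label{band}
We have $\E=\min_{p\in\re}E_1(p)$ and $\mu=\frac12E_1''(0)$.
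\end{corollary}

\begin{proof}
The non-negativity of $t_p$ and \eqref{trial} give $0\le E_1(p)-\E\le\mu p^2$. Let $v$ be a normalized eigenfunction for $E_1(p)$, so that $t_p[v]=E_1(p)-\E$. By \eqref{coerc}, $|a|^2=1-\|v-a\psi\|^2\ge1-C_0^2\mu p^2$. Hence \eqref{sharp} yields
$$
\frac{1-C_0^2\mu p^2}{(1+C_0|p|)^2}\,\mu p^2\le E_1(p)-\E\le\mu p^2 .\qedhere
$$
\end{proof}

Thus $\E$ and $\mu$ coincide with the constants so denoted in \cite{BKRS}.

\section{Eigenvalue Asymptotics for a Perturbed Twisting}

\subsection{The perturbation as a potential}

We turn to the twisting rate $\beta-\eps$, where $\eps\in L^\infty(\re)$ is real. For $f\in H^1_0(\Omega)$ and $g\in L^2(\re)$, we measure how far $f$ is from a slowly varying product by
$$
d(f,g)^2:=\|\pd_3f\|^2+\|w\|^2+\|\nabla_tw\|^2,\qquad w:=f-\psi(x_t)g(x_3).
$$

\begin{lemma}\label{pert}
There is a constant $C_1=C_1(\omega,\beta)$ such that, whenever $\delta\in(0,1]$ and $\|\eps\|_{L^\infty}\le\delta$, we have
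$$
\Big|\Q_{\beta-\eps}[f]-\Q_\beta[f]+2\beta\kappa\int_\re\eps|g|^2\Big|\le C_1\left(\delta\,d(f,g)^2+\delta^{-1}\|\eps g\|^2\right)
$$
for all $f\in H^1_0(\Omega)$ and $g\in L^2(\re)$.
\end{lemma}

\begin{proof}
Expand the square in $\Q_{\beta-\eps}[f]$, and note that $\kappa\int_\re\eps|g|^2=\int_\Omega\eps|g\pf\psi|^2$ and $\pf f-g\pf\psi=\pf w$. The expression under the modulus becomes
$$
\|\eps\pf f\|^2-2\Ree\langle\eps\pf f,\pd_3f\rangle-2\beta\Ree\langle\eps\pf f+\eps g\pf\psi,\pf w\rangle .
$$
With $d=d(f,g)$ we have $\|\pd_3f\|\le d$, $\|\pf w\|\le\rho d$, and
$$
\|\eps g\pf\psi\|=\sqrt\kappa\,\|\eps g\|,\qquad \|\eps\pf f\|\le\sqrt\kappa\,\|\eps g\|+\delta\rho d .
$$
So its modulus is at most a constant times
$$
(\|\eps g\|+\delta d)(\|\eps g\|+d)\le2\delta d^2+2\delta^{-1}\|\eps g\|^2 .\qedhere
$$
\end{proof}

\subsection{Main result}

\begin{assumption}\label{ass}
The function $\eps\in L^\infty(\re)$ is real, and $|x|^\alpha\eps(x)\to L$ as $|x|\to\infty$, for some $\alpha>0$ and $L\in[0,\infty)$.
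\end{assumption}

\begin{theorem}\label{main}
Let $\omega\subset\re^2$ be a bounded domain, let $\beta>0$, and recall that $\E=\min E_1$, $\mu=\frac12E_1''(0)$, $\kappa=\|\pf\psi\|^2$.

(i) If Assumption \ref{ass} holds with $\alpha\in(0,2)$, then
$$
\lim_{\lambda\downarrow0}\lambda^{\frac1\alpha-\frac12}N(H_{\beta-\eps};\E-\lambda)=\frac{2\,(2\beta\kappa L)^{1/\alpha}}{\pi\alpha\sqrt\mu}\,B\Big(\frac32,\frac1\alpha-\frac12\Big),
$$
$B$ being the Euler beta function.

(ii) If Assumption \ref{ass} holds with $\alpha=2$, then
$$
\lim_{\lambda\downarrow0}|\ln\lambda|^{-1}N(H_{\beta-\eps};\E-\lambda)=\frac1\pi\Big(\frac{2\beta\kappa L}{\mu}-\frac14\Big)_+^{1/2}.
$$
If in addition $2\beta\kappa L<\mu/4$, then $N(H_{\beta-\eps};\E-\lambda)=O(1)$ as $\lambda\downarrow0$.

(iii) If $\eps\in L^\infty(\re)$ is real and $\eps(x)=O(|x|^{-\alpha})$ at infinity with $\alpha>2$, then $N(H_{\beta-\eps};\E-\lambda)=O(1)$ as $\lambda\downarrow0$.
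\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.4]{BKRS}, where it is also required that $\pd\omega\in C^2$, $0\in\omega$, $\eps\ge0$, $\eps\in C^1(\re)$, and $\dot\eps(x)=O(|x|^{-\alpha-1})$. The proof will show that $N(H_{\beta-\eps};\E-\lambda)$ is finite for each $\lambda>0$, so that it counts discrete eigenvalues.
\end{remark}

\subsection{Auxiliary results on the line}

For $m>0$ and real $V\in L^\infty(\re)$, let $\cH(m,V):=-m\,d^2/dx^2-V$ in $L^2(\re)$. Given $\lambda>0$ and a finite union $I$ of open intervals, let $n(I)$ be the maximal dimension of a subspace of $H^1_0(I)$ on which
\begin{equation}\label{form1}
\int_I\left(m|g'|^2+(\lambda-V)|g|^2\right)
\end{equation}
is negative definite. Thus $n(\re)=N(\cH(m,V);-\lambda)$. The number $n(I)$ is non-decreasing in $I$ and in $V$, and additive over the components of $I$. Removing a point from $I$ imposes one linear condition, so it lowers $n(I)$ by at most one. If $I$ is a bounded interval on which $V$ is constant, the explicit Dirichlet eigenvalues give
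\begin{equation}\label{box}
\Big|\,n(I)-\frac{|I|}{\pi\sqrt m}\,(V-\lambda)_+^{1/2}\Big|\le1 .
\end{equation}
Consequently, for every fixed $R>0$,
\begin{equation}\label{cut}
n(\re)=n((-\infty,-R))+n((R,\infty))+O(1)
\end{equation}
uniformly in $\lambda>0$. In particular, $n(\re)<\infty$ if $V$ tends to zero at infinity.

The next lemma is well known, see \cite[Theorem XIII.82]{RS4} and \cite{KS88}. We prove it by the usual bracketing argument.

\begin{lemma}\label{line}
Suppose that $|x|^\alpha V(x)\to l\in[0,\infty)$ as $|x|\to\infty$. Then, as $\lambda\downarrow0$,
\begin{align*}
\lambda^{\frac1\alpha-\frac12}\,n(\re)&\to\frac{2\,l^{1/\alpha}}{\pi\alpha\sqrt m}\,B\Big(\frac32,\frac1\alpha-\frac12\Big)&&\text{if }\alpha\in(0,2),\\
|\ln\lambda|^{-1}\,n(\re)&\to\frac1\pi\Big(\frac lm-\frac14\Big)_+^{1/2}&&\text{if }\alpha=2 .
\end{align*}
If $\alpha=2$ and $l<m/4$, then $n(\re)=O(1)$.
\end{lemma}

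\begin{proof}
Dividing \eqref{form1} by $m$, we may take $m=1$. By \eqref{cut} and symmetry, it is enough to show that $(R,\infty)$ contributes half of each limit, and is bounded in the last case. For large $R$, the potential on $(R,\infty)$ lies between multiples of $x^{-\alpha}$ with coefficients arbitrarily close to $l$; if $l=0$, only the upper bound is needed. Since the limits are continuous in $l$, we may assume that $V=lx^{-\alpha}$ with $l>0$. Put $X:=(l/\lambda)^{1/\alpha}$, with $\lambda$ small. As $V\le\lambda$ beyond $X$, we have $n((R,\infty))=n((R,X))+O(1)$.

Let $\alpha<2$. Fix $\gamma>1$ and cut $(R,X)$ at the points $X\gamma^{-k}$, $k=1,2,\dots$, into $O(|\ln\lambda|)$ intervals. On each of them, both $\inf V$ and $\sup V$ lie between $\gamma^{-\alpha}V(x)$ and $\gamma^\alpha V(x)$, for every $x$ in the interval. By \eqref{box}, $n((R,X))$ lies between the two numbers
$$
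\frac1\pi\int_0^\infty\left(\gamma^{\pm\alpha}lx^{-\alpha}-\lambda\right)_+^{1/2}dx=\gamma^{\pm1}\,\frac{l^{1/\alpha}}{\pi\alpha}\,B\Big(\frac32,\frac1\alpha-\frac12\Big)\lambda^{\frac12-\frac1\alpha},
$$
up to an error $O(|\ln\lambda|)$. Here we used that the integral over $(0,R)$ is $O(1)$. It remains to let $\lambda\downarrow0$ and then $\gamma\downarrow1$.

Let $\alpha=2$. For $g\in H^1_0(R,Y)$, the substitution $g(x)=x^{1/2}h(\ln x)$ gives
$$
\int_R^Y\left(|g'|^2-cx^{-2}|g|^2\right)dx=\int_{\ln R}^{\ln Y}\left(|h'|^2-(c-\tfrac14)|h|^2\right)dy .
$$
By \eqref{box}, the maximal dimension of a subspace on which this form is negative definite is within one of $\pi^{-1}(c-\frac14)_+^{1/2}\ln(Y/R)$. To bound $n((R,X))$ from above, drop the term with $\lambda$ and take $c=l$, $Y=X$. This also proves the last assertion. To bound it from below, fix $s\in(0,1)$, note that $\lambda\le s^2lx^{-2}$ on $(R,sX)$, and take $c=(1-s^2)l$, $Y=sX$. In both cases $\ln Y=\frac12|\ln\lambda|+O(1)$. Let $\lambda\downarrow0$ and then $s\downarrow0$.
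\end{proof}

\subsection{Proof of Theorem \ref{main}}

We deduce the theorem from Lemma \ref{line} and the following comparison.

\begin{proposition}\label{comp}
Let $\eps\in L^\infty(\re)$ be real and tend to zero at infinity, and let $\eta\in(0,\mu)$. There exist a constant $K$ and real functions $V_\pm\in L^\infty(\re)$, with $V_\pm=2\beta\kappa\eps+O(\eps^2)$ as $|x|\to\infty$, such that for all $\lambda>0$
$$
N(\cH(\mu+\eta,V_-);-\lambda)-K\le N(H_{\beta-\eps};\E-\lambda)\le N(\cH(\mu-\eta,V_+);-\lambda)+K .
$$
\end{proposition}

In each half of the proof we choose a number $\delta\in(0,1]$. Given $\delta$, we take $R>0$ such that $|\eps(x)|\le\delta$ for $|x|\ge R$, and set $\eps_R:=\eps\,{\bf 1}_{\{|x|\ge R\}}$. Lemma \ref{pert} applies to $\eps_R$, and $\Q_{\beta-\eps}[f]=\Q_{\beta-\eps_R}[f]$ if $f$ vanishes for $|x_3|<R$. We write
$$
T_\lambda[f]:=\Q_{\beta-\eps}[f]-(\E-\lambda)\|f\|^2 .
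$$

\subsubsection{From the line to the tube: the lower bound}

Fix a real $\chi\in C_0^\infty(\omega)$ with $M(\chi)\le\mu+\eta/2$. To $g\in H^1(\re)$ associate
$$
f(x_t,x_3):=\psi(x_t)\,g(x_3+\chi(x_t)),\qquad\text{i.e.}\qquad\hat f(\cdot,p)=\hat g(p)\,e^{ip\chi}\psi .
$$
Since $\|(e^{ip\chi}-1)\psi\|_{H^1(\omega)}\le{\rm const}\,|p|$, we have $f\in H^1_0(\Omega)$. The same bound, together with \eqref{planch} and \eqref{trial}, gives
$$
\|f\|=\|g\|,\qquad t[f]=M(\chi)\|g'\|^2,\qquad d(f,g)^2\le C_\chi\|g'\|^2,
$$
where $C_\chi$ does not depend on $g$. Choose $\delta$ so that $C_1C_\chi\delta\le\eta/2$, and put
$$
V_-:=2\beta\kappa\eps_R-C_1\delta^{-1}\eps_R^2,\qquad R_1:=R+\max|\chi| .
$$
If $g$ vanishes on $[-R_1,R_1]$, then $f$ vanishes for $|x_3|<R$, and Lemma \ref{pert} yields
$$
T_\lambda[f]\le\int_\re\left((\mu+\eta)|g'|^2+(\lambda-V_-)|g|^2\right).
$$
The map $g\mapsto f$ is linear and injective. Hence $N(H_{\beta-\eps};\E-\lambda)$ is at least the number $n(\re\setminus[-R_1,R_1])$ corresponding to $m=\mu+\eta$ and $V=V_-$. By \eqref{cut}, this proves the lower bound in Proposition \ref{comp}.

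\subsubsection{From the tube to the line: the upper bound}

For $f\in H^1_0(\Omega)$ define $g=Jf$ by
$$
\hat g(p):=\frac{a(p)}{1+C_0|p|},\qquad a(p):=\langle\hat f(\cdot,p),\psi\rangle .
$$
The denominator is the factor appearing in \eqref{sharp}, so that $\mu p^2|\hat g(p)|^2\le t_p[\hat f(\cdot,p)]$. Moreover, \eqref{coerc} gives
$$
|a(p)-\hat g(p)|\le C_0|p|\,|a(p)|\le C_0^2\,t_p[\hat f(\cdot,p)]^{1/2}.
$$
Therefore \eqref{coerc} remains true, with a larger constant, when $a(p)$ is replaced by $\hat g(p)$. Integrating in $p$, we find that $g\in H^1(\re)$ and
\begin{equation}\label{J}
\|g\|\le\|f\|,\qquad\mu\|g'\|^2\le t[f],\qquad d(f,g)^2\le C_2\,t[f],
\end{equation}
where $C_2=C_2(\omega,\beta)$. Choose $\delta$ so that $(C_1+2)C_2\delta\le\eta/\mu$.

We separate the region $|x_3|<R$ by the IMS localization formula (cf.\ \cite[Section 3.1]{CFKS}). Take real smooth functions $j_0,j_1$ of $x_3$ such that $j_0^2+j_1^2=1$, $j_0$ has compact support, $j_1=0$ on $[-R,R]$, and
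$$
W:=(j_0')^2+(j_1')^2\le\delta .
$$
The cosine and the sine of an angle which passes slowly from $0$ to $\pi/2$ will do. Note that $W$ has compact support. For $f\in H^1_0(\Omega)$ put $f_k:=j_kf$. Since $j_0j_0'+j_1j_1'=0$, the product rule gives
\begin{equation}\label{ims}
T_\lambda[f]=\sum_{k=0,1}\Big(T_\lambda[f_k]-\int_\Omega W|f_k|^2\Big).
\end{equation}

The function $f_0$ belongs to $H^1_0(\omega\times I)$, where $I$ is a fixed bounded open interval containing the support of $j_0$. This space is compactly embedded in $L^2(\omega\times I)$, so the restriction of $\Q_{\beta-\eps}$ to it has only finitely many eigenvalues below $\E+1$, say $K_0$. If $f_0$ is orthogonal to the corresponding eigenfunctions, then the term $k=0$ in \eqref{ims} is non-negative for all $\lambda>0$, because $W\le1$.

To treat $f_1$, let $g:=Jf_1$ and
$$
V_+:=2\beta\kappa\eps_R+C_1\delta^{-1}\eps_R^2+2W .
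$$
We have $\int_\Omega W|f_1|^2\le2\int_\re W|g|^2+2\delta\,d(f_1,g)^2$. By Lemma \ref{pert}, \eqref{J}, and the choice of $\delta$,
\begin{align*}
T_\lambda[f_1]-\int_\Omega W|f_1|^2&\ge t[f_1]-(C_1+2)\,\delta\,d(f_1,g)^2+\lambda\|f_1\|^2-\int_\re V_+|g|^2\\
&\ge\Big(1-\frac\eta\mu\Big)t[f_1]+\lambda\|f_1\|^2-\int_\re V_+|g|^2\\
&\ge\int_\re\left((\mu-\eta)|g'|^2+(\lambda-V_+)|g|^2\right).
\end{align*}
The last integral is non-negative if $g$ is orthogonal to the eigenfunctions of $\cH(\mu-\eta,V_+)$ with eigenvalues below $-\lambda$.

Both $f_0$ and $g$ depend linearly on $f$. Thus $T_\lambda\ge0$ on a subspace of $H^1_0(\Omega)$ defined by $K_0+N(\cH(\mu-\eta,V_+);-\lambda)$ linear conditions. This gives the upper bound, and Proposition \ref{comp} is proved. \qed

\subsubsection{Passage to the limit}

Under Assumption \ref{ass} we have $|x|^\alpha\eps(x)^2\to0$, and therefore $|x|^\alpha V_\pm(x)\to2\beta\kappa L$ as $|x|\to\infty$. Apply Lemma \ref{line} to both sides of the estimate in Proposition \ref{comp}, with $m=\mu\mp\eta$ and $l=2\beta\kappa L$. Letting $\eta\downarrow0$ afterwards, we obtain the limits in (i) and (ii).

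If $\alpha=2$ and $2\beta\kappa L<\mu/4$, fix $\eta$ such that $2\beta\kappa L<(\mu-\eta)/4$. The upper bound in Proposition \ref{comp} is then $O(1)$ by the last assertion of Lemma \ref{line}. Finally, under the hypothesis of (iii) we have $x^2\eps(x)\to0$, so (iii) is the case $L=0$ of (ii). \qed

\end{document}
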